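# The half-filled Dyson–Gaudin gas at its transition point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic gas on a discrete circle was introduced in 1973 by Gaudin, who solved it at inverse temperatures $\beta=1,2,4$. At half filling it is predicted to crystallize at $\beta=8$. The arguments behind the prediction leave open what happens at that point, where only the partition function has been known. In this paper we solve the model at $\beta=8$. We find exact formulas for all its correlations, and show that at large distances they obey a multiplicative Coulomb law with the irrational exponent $3-2\sqrt2$ and an explicit constant. We also prove that analytic linear statistics have a non-Gaussian limit, given by a Fredholm determinant with parameter $\sin^2(\pi/\sqrt2)$. The proofs use an identity related to Ciucu's study of collinear gaps in dimer systems.

## Introduction

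In 1973 Gaudin [7] confined the particles of Dyson's circular log-gas to the $L$-th roots of unity, and solved the resulting model at $\beta=1,2,4$ (see [11] for the correlations). The half-filled case, with $L/2$ particles, has since appeared in several other settings. It describes the Jastrow spin states of Cirac and Sierra [4], the Rényi–Shannon entropies of the XX chain [14], and the stabilizer entropies of the critical Ising chain [13].

Unlike the continuous gas, the half-filled lattice gas is expected to freeze into one of its two alternating ground states. The field-theoretic arguments of Narayan and Shastry [12] and of Stéphan, Misguich and Pasquier [15] place the transition at $\beta=8$. For $\beta<8$ they predict Gaussian fluctuations, and an alternating correlation that decays like $r^{-4/\beta}$. For $\beta>8$ they predict a crystal.

At $\beta=8$ these arguments do not decide. The effect of the lattice is marginal there, and the continuum theory allows a whole one-parameter family of behaviours between the Gaussian field and the crystal [2]. The partition function at this point has a product formula (see [13], [14], and [10] for recent work on such sums). To our knowledge, neither the correlations nor the fluctuations had been determined, even conjecturally.

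The main results of this paper determine both. Theorem 2.1 gives the asymptotics of the correlation of any even number of sites. There is no long range order, and the exponent is $3-2\sqrt2=0.1715\ldots$, not the value $\frac12$ suggested by the fluid phase. Theorem 2.2 gives the limit law of linear statistics, which is not Gaussian. This contrasts with the continuous gas [9] and with the modified discrete ensembles of Borodin, Gorin and Guionnet [1], whose fluctuations are Gaussian for every $\beta$.

A related structure appears in Ciucu's paper [5] on monomers and separations along a lattice diagonal. There a sum over configurations on the diagonal collapses to a product of two Vandermonde determinants. This makes the two kinds of defects behave as exact opposite Coulomb charges, and allows auxiliary defects to be inserted at will. We also work with opposite charges, but let each charge carry a vector in $\mathbb C^2$ and fuse the charges in pairs. A similar collapse then occurs for the gas at $\beta=8$.

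The symmetry that does this is an elementary form of the $SU(2)$ symmetry of level one vertex operators [6], which was applied to the continuum marginal problem in [2]. The matrix $\partial$ below belongs to a family studied by Calogero and Perelomov [3], and the determinant of integrals in Section 5 is of a type evaluated by Varchenko [16]. We prove what we need about all three.

## 1. An exact identity for collinear charges

Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The product formula of [5, Theorem 1.1] can be read as a consequence of the identity
$$\sum_{|A|=n}\Delta(x_A)\Delta(x_{A^c})=2^n\Delta(x_1,x_3,\dots,x_{2n-1})\,\Delta(x_2,x_4,\dots,x_{2n}),\tag{1.1}$$
whose determinantal proof goes back to Gunson [8]. We need a more flexible version.

Let $e_+,e_-$ be the standard basis of $\mathbb C^2$. For points $x_1,\dots,x_{2n}\in\mathbb C$ carrying vectors $v_j=(v_j^+,v_j^-)$, set
$$D(x;v)=\det\big(v_j^+,\,v_j^+x_j,\dots,v_j^+x_j^{n-1},\;v_j^-,\,v_j^-x_j,\dots,v_j^-x_j^{n-1}\big)_{1\le j\le 2n}.$$
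This is multilinear in the $v_j$. Column operations give, for any $2\times2$ matrix $g$,
$$D(x;gv_1,\dots,gv_{2n})=(\det g)^nD(x;v).\tag{1.2}$$
For a sequence of signs $\eta$, let $D(x;\eta)$ be the value at $v_j=e_{\eta_j}$. It vanishes unless $\eta$ is *neutral*, that is, $\sum\eta_j=0$. In that case
$$D(x;\eta)=(-1)^{\#\{i<j\,:\,\eta_i<\eta_j\}}\Delta(x_+)\Delta(x_-),\tag{1.3}$$
where $x_\pm$ are the points with sign $\pm$. Taking $v_j=(1,(-1)^{j-1})$ in these formulas recovers (1.1).

A *double point* at $z$ carrying a symmetric tensor is defined as follows. Evaluate two consecutive arguments $z,z'$ of $D$ on the tensor, divide by $z'-z$, and set $z'=z$. The quotient is a polynomial, because exchanging $z$ and $z'$ changes the sign. We use the tensors
$$X=e_+\otimes e_++e_-\otimes e_-,\qquad Y=e_+\otimes e_+-e_-\otimes e_-,\qquad Z=e_+\otimes e_-+e_-\otimes e_+ .$$
From now on $g=\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix}$, so that
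$$\det g=1,\qquad (g\otimes g)X=iZ,\qquad (g\otimes g)Y=Y.\tag{1.4}$$

Let $D(z,u;X,v)$ be the value of $D$ at double points $z_1,\dots,z_{2n}$, each carrying $X$, followed by simple points $u_1,\dots,u_{2k}$ carrying $v_1,\dots,v_{2k}$. For neutral $\eta$, (1.3) gives
$$D(z,u;X,\eta)=D(u;\eta)\sum_{\epsilon\text{ neutral}}\Delta(z_+)^4\Delta(z_-)^4\prod_{j,a\,:\,\epsilon_j=\eta_a}(u_a-z_j)^2,\tag{1.5}$$
where $z_\pm$ refer to the signs $\epsilon$. The following theorem evaluates such sums. Let $A$ be the matrix with zero diagonal and $A_{jl}=1/(z_j-z_l)$, and put
$$y_\eta(z)=\frac1{\sqrt2}\sum_a\frac{\eta_a}{z-u_a}.$$

**Theorem 1.1.** *For distinct points $z_1,\dots,z_{2n},u_1,\dots,u_{2k}$ and arbitrary vectors $v_a$,*
$$D(z,u;X,v)=2^n\Delta(z)^2\prod_{j,a}(u_a-z_j)\sum_{\eta\text{ neutral}}\Big(\prod_a[gv_a]_{\eta_a}\Big)D(u;\eta)\,\det\big(A+\operatorname{diag}y_\eta(z_j)\big),\tag{1.6}$$
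*where $[v]_\pm$ denote the coordinates of $v$.*

*Proof.* By (1.2) and (1.4), the left side equals $(-1)^nD(z,u;Z,gv)$. Expand each $gv_a$ in the basis $e_\pm$. Since $Z$ supplies one sign of each kind, only neutral $\eta$ contribute, and it remains to compute $D(z,u;Z,\eta)$.

Place $e_+$ at each $z_j$ and $e_-$ at each $z_j'$. By (1.3) the resulting determinant is
$$F(z,z')=(-1)^nD(u;\eta)\,\Delta(z)\Delta(z')\prod_{j}\ \prod_{\eta_a=+}(u_a-z_j)\prod_{\eta_a=-}(u_a-z_j').$$
Using $e_-\otimes e_+$ at the $j$-th pair instead exchanges $z_j$ with $z_j'$ and changes the sign. Hence
$$D(z,u;Z,\eta)=\prod_j\nabla_j\,F\,\Big|_{z'=z},\qquad \nabla_j=\frac{\partial}{\partial z_j'}-\frac{\partial}{\partial z_j}.$$
At $z'=z$ we have $\nabla_j\log F=-\sqrt2\,y_\eta(z_j)$ and $\nabla_j\nabla_l\log F=2/(z_j-z_l)^2$. Derivatives of $\log F$ in three distinct indices vanish. Therefore
$$D(z,u;Z,\eta)=2^nF(z,z)\sum_{M}\ \prod_{\{j,l\}\in M}\frac1{(z_j-z_l)^2}\prod_{j\text{ unmatched}}y_\eta(z_j),$$
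where $M$ runs over the partial matchings of $\{1,\dots,2n\}$. We used here that the number of unmatched indices is even.

The last sum is the contribution of the involutions to $\det(A+\operatorname{diag}y_\eta(z_j))$. It suffices to check that the cycles on any fixed set of at least three indices sum to zero. Inserting an index $l$ between consecutive elements $i,j$ of a cycle multiplies its weight by
$$\frac{z_i-z_j}{(z_i-z_l)(z_l-z_j)}=\frac1{z_i-z_l}-\frac1{z_j-z_l},$$
and these factors telescope to zero around the cycle. $\square$

## 2. The lattice gas. Statement of the main results

Let $L=2N$ and $z_j=e^{2\pi ij/L}$ for $0\le j<L$. The half-filled Dyson–Gaudin gas is the random $N$-element set $S$ of sites with
$$\mathbb P(S)\propto|\Delta(z_S)|^\beta .$$
**Throughout, $\beta=8$.** Set $\epsilon_j=1$ if $j\in S$ and $\epsilon_j=-1$ otherwise.

Since $\prod_{l\ne j}|z_j-z_l|=L$, the product of the distances between $S$ and $S^c$ equals both $L^N/|\Delta(z_S)|^2$ and $L^N/|\Delta(z_{S^c})|^2$. Thus
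$$|\Delta(z_S)|=|\Delta(z_{S^c})|,\tag{2.1}$$
and all correlations of an odd number of sites vanish. Define
$$\delta(x)=\frac L\pi\sin\frac{\pi x}L,\qquad \mathrm d(x,y)=|\delta(x-y)|,$$
so that $\mathrm d$ is the chord distance in lattice units. Define also the constants
$$\gamma=3-2\sqrt2,\qquad C=\frac{\pi^{2\sqrt2-2}}{2\,\Gamma(1+\sqrt2)^2}\approx0.821,\qquad \mu=\sin^2\frac\pi{\sqrt2}\approx0.633 .$$

**Theorem 2.1.** *Fix $m\ge1$ and $K\ge1$. Let $0\le x_1<\dots<x_{2m}<L$ be integers whose mutual distances $\mathrm d(x_a,x_b)$ lie in $[R,KR]$. Then as $R\to\infty$, uniformly in $L$ and in the points,*
$$\mathbb E[\epsilon_{x_1}\cdots\epsilon_{x_{2m}}]=(-1)^{x_1+\dots+x_{2m}}\,C^m\prod_{a<b}\mathrm d(x_a,x_b)^{(-1)^{a+b}\gamma}\,\big(1+O(1/R)\big).\tag{2.2}$$
*For fixed points the left side converges as $L\to\infty$, and its limit satisfies (2.2) with $\mathrm d(x,y)=|x-y|$.*

In particular,
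$$\mathbb E[\epsilon_0\epsilon_r]\sim C(-1)^r\,\mathrm d(0,r)^{-(3-2\sqrt2)}.$$
Summing over $r$ shows that the order parameter $\sum_j(-1)^j\epsilon_j$ has variance asymptotic to a constant times $L^{2\sqrt2-1}$.

For a function $b$ on the unit circle, let $H(b)=(\hat b_{j+l+1})_{j,l\ge0}$ be the Hankel matrix of its Fourier coefficients.

**Theorem 2.2.** *Let $\varphi$ be a real-valued, real-analytic function on the unit circle, and put $\mathcal X(\varphi)=\sum_j\epsilon_j\varphi(z_j)$. Then*
$$\lim_{L\to\infty}\mathbb E\,e^{i\mathcal X(\varphi)}=\det\big(I-\mu\,H(e^{i\varphi})^*H(e^{i\varphi})\big).\tag{2.3}$$
*Consequently $\mathcal X(\varphi)$ converges in distribution. The limit has variance $2\mu\sum_{k\ge1}k|\hat\varphi_k|^2$ and fourth cumulant $12\mu(1-\mu)\operatorname{tr}\big[(H(\varphi)^*H(\varphi))^2\big]$. It is Gaussian only when $\varphi$ is constant.*

**Remark 1.** Label the points in (2.2) alternately $O$ and $E$, and give the two classes opposite unit charges. The product in (2.2) is then the $2\gamma$-th power of the multiplicative Coulomb energy of [5, (4.1)]. As in [5], the constant is a product of contributions of the individual charges.

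**Remark 2.** With $\mu$ replaced by $1$, the right side of (2.3) is the Gaussian limit of the continuous gas at $\beta=8$ [9]. With $\mu$ replaced by $0$, it is the limit for a perfect crystal. The lattice gas lies strictly between the two.

**Remark 3.** Formula (2.2) is accurate even on small rings. Direct enumeration gives $\mathbb E[\epsilon_0\epsilon_2]=7/9$ for $L=4$ and $\mathbb E[\epsilon_0\epsilon_4]\approx0.697$ for $L=8$. The main terms are $0.788$ and $0.699$.

## 3. Outline of proof

Both theorems follow from Theorem 1.1 with the lattice sites as double points. For Theorem 2.1 we fuse the auxiliary points $u_a$ in pairs at the marked sites. For Theorem 2.2 we place them off the circle. In each case we obtain the determinant of a first order differential operator on trigonometric polynomials (Section 4).

In the first case this determinant reduces to one of order $2m$ (Section 5), and the alternating choice of signs dominates at large distances (Section 6). In the second case the determinant tends to a cosine, whose effect is to rotate the vectors carried inside the circle by the angle $\pi/\sqrt2$ (Section 7).

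## 4. Determinant formulas for the correlations

For $\kappa\in\mathbb Z+\frac12$ let $f_\kappa(x)=e^{2\pi i\kappa x/L}$, and let $\mathcal T$ be the span of the $f_\kappa$ with $|\kappa|<N$. Functions in $\mathcal T$ change sign under $x\mapsto x+L$. The functions
$$s_j(x)=\frac{\sin\pi(x-j)}{\pi\,\delta(x-j)},\qquad 0\le j<L,$$
form the basis of $\mathcal T$ dual to evaluation at $0,\dots,L-1$. In this basis $d/dx$ is the invertible antisymmetric matrix $\partial$ with off-diagonal entries $\partial_{jl}=(-1)^{j-l}/\delta(j-l)$. At the roots of unity,
$$A_{jl}=\tau_j\,\partial_{jl}\,\tau_l,\qquad \tau_j=(-1)^j\sqrt{L/2\pi i}\;e^{-\pi ij/L},\qquad\tau_j^{-2}=\frac{2\pi iz_j}L.\tag{4.1}$$

Fix $B=\{x_1<\dots<x_{2m}\}$ with $2m<L$. For exponents $\alpha=(\alpha_1,\dots,\alpha_{2m})$ with sum zero, define
$$\omega(x)=\prod_a\mathrm d(x,x_a)^{\alpha_a},\qquad \mathcal R(\alpha)=\frac{\det\Big(\partial+\operatorname{diag}\dfrac{\omega'(j)}{\omega(j)}\Big)_{j,l\notin B}}{\det\partial}.$$
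This is a polynomial in $\alpha$. Transposing the numerator shows that $\mathcal R(-\alpha)=\mathcal R(\alpha)$.

**Proposition 4.1.** (a) *Let $u_1,\dots,u_{2k}$ be distinct points off the unit circle, let $\eta^0$ be neutral, and put $b(z)=\prod_a(z-u_a)^{\eta^0_a}$. Then*
$$D(u;\eta^0)\,\mathbb E\prod_jb(z_j)^{\epsilon_j}=\sum_{\eta\text{ neutral}}\Big(\prod_a[ge_{\eta_a^0}]_{\eta_a}\Big)D(u;\eta)\,\frac{\det\big(\partial+\frac{2\pi i}L\operatorname{diag}z_jy_\eta(z_j)\big)}{\det\partial}.\tag{4.2}$$
(b) *We have*
$$\mathbb E[\epsilon_{x_1}\cdots\epsilon_{x_{2m}}]=\Big(-\frac12\Big)^m\sum_{\eta\text{ neutral}}\ \prod_{a<b}\mathrm d(x_a,x_b)^{2\eta_a\eta_b}\;\mathcal R(\sqrt2\,\eta).\tag{4.3}$$

*Proof.* We have $(z_j-z_l)^2=-z_jz_l|z_j-z_l|^2$ and $\prod_jz_j=\pm1$. Together with (2.1), this gives
$$\Delta(z_S)^4\Delta(z_{S^c})^4=|\Delta(z_S)|^8 .$$
So the sum in (1.5) runs over the configurations of the gas, with their weights. The case $k=0$ of (1.6) shows that the partition function is $2^N\Delta(z)^2\det A$. Dividing (1.6) by this and by $\prod_{j,a}(u_a-z_j)$, and using (4.1), proves (a).

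For (b), apply (1.6) with the sites outside $B$ as double points. Let the $4m$ simple points fuse in pairs into double points at $\zeta_a=z_{x_a}$, each carrying $Y$. The left side becomes $\sum_S\epsilon_{x_1}\cdots\epsilon_{x_{2m}}|\Delta(z_S)|^8$.

On the right, $Y$ is fixed by $g\otimes g$, so both points of the $a$-th pair have the same sign $\eta_a$. The coefficient is $\prod_a\eta_a=(-1)^m$. The factor $D(u;\eta)$ becomes $\Delta(\zeta)^2\prod_{a<b}(\zeta_a-\zeta_b)^{2\eta_a\eta_b}$. Dividing by the partition function, we obtain
$$\mathbb E[\epsilon_{x_1}\cdots\epsilon_{x_{2m}}]=\Big(-\frac12\Big)^m\sum_\eta\prod_{a<b}(\zeta_a-\zeta_b)^{2\eta_a\eta_b}\,\frac{\det\Big(A+\operatorname{diag}\sum_a\dfrac{\sqrt2\,\eta_a}{z_j-\zeta_a}\Big)_{j,l\notin B}}{\det A}.$$
Now use (4.1) and the relation
$$\frac{\tau_j^{-2}}{z_j-\zeta_a}=\frac{\delta'(j-x_a)}{\delta(j-x_a)}+\frac{\pi i}L .$$
By neutrality the constants $\pi i/L$ cancel, and the ratio of determinants equals $\mathcal R(\sqrt2\eta)\prod_a\tau_{x_a}^{-2}$. Neutrality also gives
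$$\prod_{a<b}(\zeta_a-\zeta_b)^{2\eta_a\eta_b}=\prod_a\tau_{x_a}^2\prod_{a<b}\mathrm d(x_a,x_b)^{2\eta_a\eta_b}.$$
This proves (4.3). $\square$

## 5. Reduction to a determinant of fixed order

Put $\sigma(t)=\frac L\pi\sinh\frac{\pi t}L$. For $1\le c\le2m$ and $t>0$ define
$$w_c=\prod_{a\ne c}\mathrm d(x_c,x_a)^{\alpha_a},\qquad \omega_c(t)=w_c\,\sigma(t)^{\alpha_c}\prod_{a\ne c}\Big(\frac{\delta(x_c-x_a+it)}{\delta(x_c-x_a)}\Big)^{\alpha_a}.$$
The quotients have positive real part, and we take principal powers. Let $J$ be the $2m\times2m$ matrix
$$J_{cb}=\frac{(-1)^{x_b+x_c}}\pi\int_0^\infty\frac{e^{-\pi t}\,\omega_c(t)}{\delta(x_c-x_b+it)}\,dt.\tag{5.1}$$
In the region $\operatorname{Re}\sum\alpha_a<L$, the integral converges for $\operatorname{Re}\alpha_c>0$. Subtracting Taylor terms at $t=0$ continues it meromorphically, with poles only where $\alpha_c$ is a nonpositive integer. We always mean this continuation.

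Let $M$ be the $2m\times2m$ matrix whose nonzero entries are
$$M_{aa}=ie^{\pi i\alpha_a/2},\qquad M_{a,a+1}=-ie^{-\pi i\alpha_{a+1}/2},\qquad M_{2m,1}=ie^{-\pi i\alpha_1/2}.$$
When $\sum\alpha_a=0$, its determinant is $2(-1)^m$.

**Proposition 5.1.** *For real non-integer $\alpha_1,\dots,\alpha_{2m}$ with sum zero,*
$$\mathcal R(\alpha)=\frac{\det\operatorname{Im}(MJ)}{2\prod_cw_c\,\Gamma(1+\alpha_c)}.\tag{5.2}$$

*Proof.* Both sides are restrictions of meromorphic functions of $\alpha$, so we may assume $|\alpha_a|<1$. Put $x_{2m+1}=x_1+L$ and
$$\lambda_a(f)=\int_{x_a}^{x_{a+1}}f(x)\,\omega(x)\,dx,\qquad \Lambda_\alpha(h_1,\dots,h_{2m})=\det\big(\lambda_a(h_b)\big).$$

STEP 1. *Vertical rays.* Suppose $f$ is analytic in the upper half plane, satisfies $f(x+L)=-f(x)$, and is such that $f\omega$ is integrable at the points $x_a$ and decays exponentially at $i\infty$. Deform each interval into the two vertical rays above its endpoints.

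On the left ray the continuation of $\omega$ is $e^{\pi i\alpha_a/2}\omega_a(t)$. On the right ray it is $e^{-\pi i\alpha_{a+1}/2}\omega_{a+1}(t)$. Taking into account the sign change of $f$ on the last ray, we get
$$\lambda_a(f)=\sum_cM_{ac}\int_0^\infty f(x_c+it)\,\omega_c(t)\,dt.\tag{5.3}$$
Apply this to $f(x)=e^{\pi i(x-x_b)}/(\pi\delta(x-x_b))$, whose imaginary part on the real line is $s_{x_b}$. We obtain
$$\lambda_a(s_{x_b})=\operatorname{Im}(MJ)_{ab}.\tag{5.4}$$
This is first valid for all $\alpha\in(0,1)^{2m}$, with no condition on the sum. It extends by meromorphic continuation to our exponents.

STEP 2. *A recurrence.* Let $\Pi(x)=\prod_a\delta(x-x_a)$ and $\mathcal Df=\omega^{-1}(\omega f)'$. Since $\omega\Pi$ vanishes at the $x_a$,
$$\lambda_a\big(\mathcal D(\Pi f_\kappa)\big)=0\qquad\text{for all }a,\kappa.\tag{5.5}$$
The trigonometric polynomial $\Pi$ has degree $m$. Because $\sum\alpha_a=0$, the trigonometric polynomial $\Pi\,\omega'/\omega$ has degree less than $m$. Hence
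$$\mathcal D(\Pi f_\kappa)=\sum_{|j|\le m}r_{\kappa,j}\,f_{\kappa+j},\qquad\text{with } r_{\kappa,\pm m}\text{ nonzero and independent of }\alpha.\tag{5.6}$$
Let $W_\kappa(\alpha)=\Lambda_\alpha(f_{\kappa+1},\dots,f_{\kappa+2m})$. By (5.5) and (5.6), $W_{\kappa+1}$ equals $W_\kappa$ times a nonzero factor independent of $\alpha$.

Now let $\kappa\to+\infty$ and put $k=2\pi\kappa/L$. We have $\int_0^\infty e^{-kt}\omega_c(t)\,dt\sim w_c\Gamma(1+\alpha_c)k^{-1-\alpha_c}$. So (5.3) gives
$$W_\kappa(\alpha)\sim2(-1)^m\,k^{-2m}\det\big(z_{x_c}^{\,b}\big)_{c,b}\prod_cf_\kappa(x_c)\,w_c\,\Gamma(1+\alpha_c).$$
The Vandermonde determinant here is nonzero. It follows that for every $\kappa$ we have $W_\kappa(\alpha)\ne0$ and
$$\frac{W_\kappa(\alpha)}{W_\kappa(0)}=\prod_cw_c\,\Gamma(1+\alpha_c).\tag{5.7}$$

STEP 3. *Comparison of two alternating forms.* Let $\mathcal T_B$ be the subspace of $\mathcal T$ vanishing on $B$. It has the two bases $\{s_j:j\notin B\}$ and $\{\Pi f_\kappa:|\kappa|<N-m\}$. By (5.6), $\mathcal D$ maps $\mathcal T_B$ injectively into $\mathcal T$. Its image is complementary to the span of the $2m$ highest exponentials in $\mathcal T$.

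For $h_1,\dots,h_{2m}\in\mathcal T$, consider the endomorphism of $\mathcal T$ that agrees with $\mathcal D$ on $\mathcal T_B$ and sends $s_{x_b}$ to $h_b$. Let $\Omega_\alpha(h_1,\dots,h_{2m})$ be its determinant divided by $\det\partial$. Computing in the basis $(s_j)$ gives
$$\mathcal R(\alpha)=\Omega_\alpha(s_{x_1},\dots,s_{x_{2m}}).$$

Both $\Omega_\alpha$ and $\Lambda_\alpha$ are alternating forms of top degree on $\mathcal T/\mathcal D\mathcal T_B$. Since $\Lambda_\alpha\neq0$, we have $\Omega_\alpha=\chi(\alpha)\Lambda_\alpha$ for a scalar $\chi(\alpha)$.

Evaluate both forms on the $2m$ highest exponentials. Modulo these, the matrix of $\mathcal D$ in (5.6) is triangular with diagonal entries $r_{\kappa,-m}$. So the value of $\Omega_\alpha$ is independent of $\alpha$, and (5.7) yields
$$\chi(\alpha)=\chi(0)\Big/\prod_cw_c\,\Gamma(1+\alpha_c).$$

Finally take $\alpha=0$, and let $G_b\in\mathcal T$ be the antiderivative of $h_b$. Then $\Omega_0=\det(G_b(x_a))$. On the other hand, $\lambda_a(h_b)=G_b(x_{a+1})-G_b(x_a)$ with $G_b(x_{2m+1})=-G_b(x_1)$. This linear substitution has determinant $2$, so $\chi(0)=\frac12$. Together with (5.4), this proves (5.2). $\square$

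Formulas (4.3) and (5.2) express every correlation, on a ring of any size, through determinants of order $2m$ whose entries are one-dimensional integrals.

## 6. The proof of Theorem 2.1

Let $\alpha=\sqrt2\,\eta$ with $\eta$ neutral, and put
$$k_c=w_c\,\Gamma(1+\alpha_c)\,\pi^{-2-\alpha_c}.$$
By neutrality, $|k_c|\asymp R^{-\alpha_c}$ and $\prod_cw_c\asymp1$. Implied constants depend only on $m$ and $K$.

STEP 1. *The entries of $J$.* We claim that
$$J_{cc}=-\frac{\pi i}{\alpha_c}\,k_c\,\big(1+O(1/R)\big),\qquad J_{cb}=\frac{(-1)^{x_b+x_c}}{\delta(x_c-x_b)}\,k_c\,\big(1+O(1/R)\big)\quad(b\ne c).\tag{6.1}$$
Up to a constant factor, the integrand in (5.1) is $e^{-\pi t}t^{p-1}F(t)$. Here $p=\alpha_c$ if $b=c$ and $p=\alpha_c+1$ otherwise, so $p>-2$. The function $F$ is a product of fixed powers of $\sigma(t)/t$ and of quotients
$$\frac{\delta(y+it)}{\delta(y)}=\cosh\frac{\pi t}L+i\,\frac{\delta'(y)}{\delta(y)}\,\sigma(t),\qquad|\delta(y)|\ge R.$$
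We have $|\delta'(y)|\le1$ and $L\ge\pi R$. So each of these bases lies within $0.7$ of $1$ for complex $|t|\le R/2$, and has modulus between $1$ and $e^{t/R}$ for $t\ge0$. Hence $F'(0)=O(1/R)$ and
$$F(t)=1+F'(0)t+O\big((t/R)^2e^{O(t/R)}\big),\qquad t\ge0 .$$
The continued integral of $e^{-\pi t}t^{p-1}F(t)$ is therefore $\Gamma(p)\pi^{-p}(1+O(1/R))$. This proves (6.1).

For fixed points and $L\to\infty$, the same subtraction and dominated convergence show that $J$ converges. By (4.3) and (5.2), so does the correlation.

STEP 2. *Non-alternating signs.* Row $a$ of $\operatorname{Im}(MJ)$ involves only rows $a$ and $a+1$ of $J$, with indices taken cyclically. By (6.1), the entries in column $b$ are $O(R^{\sqrt2})$ if $\eta_b=-1$, and $O(R^{\sqrt2-1})$ if $\eta_b=1$. The product of these column bounds is $R^{m(2\sqrt2-1)}$.

If $\eta$ is neutral but not alternating, two cyclically adjacent signs are positive. All entries in the corresponding row are then $O(R^{-\sqrt2})$. Thus
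$$\det\operatorname{Im}(MJ)=O\big(R^{m(2\sqrt2-1)}R^{1-2\sqrt2}\big).$$
Since $\prod_{a<b}\mathrm d(x_a,x_b)^{2\eta_a\eta_b}\asymp R^{-2m}$, such an $\eta$ contributes $O(R^{-m\gamma}R^{1-2\sqrt2})$ to (4.3). The main term of (2.2) has order $R^{-m\gamma}$, so this is within the stated error.

STEP 3. *Alternating signs.* The two alternating sequences contribute equally, because $\mathcal R$ is even. Take $\eta_a=(-1)^{a-1}$ and put $\vartheta=\pi/\sqrt2$. For even $c$,
$$M_{c-1,c}=\sin\vartheta-i\cos\vartheta,\qquad M_{cc}=\sin\vartheta+i\cos\vartheta .$$
Let $\mathbf e_c$ be the $c$-th unit row vector. Let $\mathbf u_c$ be the row vector with entries $(-1)^{x_b+x_c}/\delta(x_c-x_b)$ for odd $b$, and zero for even $b$. By (6.1), rows $c-1$ and $c$ of $\operatorname{Im}(MJ)$ are
$$k_c\big(\vartheta\sin\vartheta\;\mathbf e_c-\cos\vartheta\;\mathbf u_c\big)\qquad\text{and}\qquad k_c\big(\vartheta\sin\vartheta\;\mathbf e_c+\cos\vartheta\;\mathbf u_c\big),$$
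up to errors that are $O(1/R)$ times the column bounds of Step 2. The exterior product of these two vectors is $k_c^2\,\vartheta\sin2\vartheta\;\mathbf e_c\wedge\mathbf u_c$. Hence the main term of $\det\operatorname{Im}(MJ)$ is
$$(-1)^{m+\sum x_a}\,(\vartheta\sin2\vartheta)^m\prod_{c\text{ even}}k_c^2\;\det\Big(\frac1{\delta(x_{2i}-x_{2j-1})}\Big)_{i,j=1}^m .$$
By the trigonometric Cauchy formula, the last determinant is $\prod_{a<b}\mathrm d(x_a,x_b)^{\eta_a\eta_b}$. Its sign is positive because the points interlace. The main term therefore has exact order $R^{m(2\sqrt2-1)}$, and the relative error is $O(1/R)$.

Next,
$$\frac{\prod_{c\text{ even}}w_c^2}{\prod_cw_c}=\prod_cw_c^{-\eta_c}=\prod_{a<b}\mathrm d(x_a,x_b)^{-2\sqrt2\,\eta_a\eta_b}.$$
The reflection formula for the Gamma function gives
$$\vartheta\sin2\vartheta\;\pi^{2\sqrt2-4}\,\frac{\Gamma(1-\sqrt2)}{\Gamma(1+\sqrt2)}=\frac{\pi^{2\sqrt2-2}}{\Gamma(1+\sqrt2)^2}=2C .$$
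So (5.2) becomes
$$\mathcal R(\sqrt2\eta)=\tfrac12(-1)^{m+\sum x_a}(2C)^m\prod_{a<b}\mathrm d(x_a,x_b)^{(1-2\sqrt2)\eta_a\eta_b}\,\big(1+O(1/R)\big).$$
Substituting the two alternating terms into (4.3) gives (2.2). The estimate is uniform in $L$, so it passes to the limit $L\to\infty$. $\square$

## 7. The proof of Theorem 2.2

We first find the limit of the determinants in (4.2).

**Lemma 7.1.** *Let $\psi$ be a continuous complex function on the unit circle, with mean $\hat\psi_0$. Then*
$$\lim_{L\to\infty}\frac{\det\big(\partial+\frac{2\pi i}L\operatorname{diag}\psi(z_j)\big)}{\det\partial}=\cos\pi\hat\psi_0 .$$
*The ratio has a bound that depends only on $\sup|\psi|$.*

*Proof.* The ratio equals
$$\sum_{n\ge0}\frac1{n!}\sum_{j_1,\dots,j_n}\det\big((\partial^{-1})_{j_aj_b}\big)_{a,b=1}^n\prod_a\frac{2\pi i}L\psi(z_{j_a}),$$
where
$$(\partial^{-1})_{jl}=\frac1\pi\sum_{0<\kappa<N}\frac{\sin(2\pi\kappa(j-l)/L)}{\kappa}.$$
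These are partial sums of the Fourier series of a square wave. They are uniformly bounded, and they tend to $\frac12\operatorname{sgn}(j-l)$ when $|j-l|/L$ stays away from $0$ and $1$.

Hadamard's inequality bounds the $n$-th term by $(c\sqrt n\,\sup|\psi|)^n/n!$ for an absolute constant $c$. This gives the stated bound and justifies taking limits term by term.

For distinct reals $\theta_1,\dots,\theta_n$, the determinant of $(\operatorname{sgn}(\theta_a-\theta_b))$ is $1$ for even $n$ and $0$ for odd $n$. The limit is therefore $\sum_{n\text{ even}}(\pi i\hat\psi_0)^n/n!=\cos\pi\hat\psi_0$. $\square$

Let $\mathsf P_+$ be the projection of $L^2$ of the circle onto the nonnegative frequencies, and let $\mathsf P_-=I-\mathsf P_+$. Consider rational functions
$$b=\frac{P\tilde P}{Q\tilde Q},\tag{7.1}$$
where the four polynomials are monic of degree $k$. The zeros $p_a$ of $P$ and $q_a$ of $Q$ lie inside the unit circle. The zeros $\tilde p_a$ of $\tilde P$ and $\tilde q_a$ of $\tilde Q$ lie outside it.

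**Proposition 7.2.** *Locally uniformly in the zeros, which need not be distinct,*
$$\lim_{L\to\infty}\mathbb E\prod_jb(z_j)^{\epsilon_j}=\det\big(I-\mu\,\mathsf P_-b^{-1}\mathsf P_+b\,\mathsf P_-\big).\tag{7.2}$$

*Proof.* Assume first that the $4k$ zeros $u_a$ are distinct. Apply (4.2), with $\eta^0=+$ at the zeros of $b$ and $\eta^0=-$ at its poles. The mean of $z\,y_\eta(z)$ on the circle is $2^{-1/2}\sum_{|u_a|<1}\eta_a$. By Lemma 7.1, the ratio of determinants in (4.2) tends to
$$\frac12\sum_{\pm}\ \prod_{|u_a|<1}e^{\pm i\vartheta\eta_a},\qquad\vartheta=\frac\pi{\sqrt2}.$$
For each choice of sign we can sum over $\eta$ by multilinearity, and then undo $g$ by (1.2). The result is $D(u;v)$, where $v_a=e_{\eta_a^0}$ outside the circle and $v_a=U^{\pm1}e_{\eta^0_a}$ inside it, with
$$U=g^{-1}\begin{pmatrix}e^{i\vartheta}&0\\0&e^{-i\vartheta}\end{pmatrix}g=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}.$$

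Now $D(u;v)$ is the determinant of the map $(f,h)\mapsto\big(v_a^+f(u_a)+v_a^-h(u_a)\big)_a$ on pairs of polynomials of degree less than $2k$. The outer points give the same rows in $D(u;v)$ and in $D(u;\eta^0)$. So the ratio of the two can be computed on the subspace where $\tilde P\mid f$ and $\tilde Q\mid h$.

On this subspace the values $f(p_a)$ and $h(q_a)$ are coordinates. Let $F$ be the linear map taking $(f(p_a))$ to $(f(q_a))$, and let $G$ take $(h(q_a))$ to $(h(p_a))$. For either sign,
$$\frac{D(u;v)}{D(u;\eta^0)}=\det\begin{pmatrix}\cos\vartheta\,I&\pm\sin\vartheta\,G\\ \mp\sin\vartheta\,F&\cos\vartheta\,I\end{pmatrix}=\det\big(I-\mu(I-GF)\big).$$

It remains to identify this with (7.2). Let $V=\{f_1/P:\deg f_1<k\}$. Applied to a rational function, $\mathsf P_-$ gives the sum of the principal parts inside the circle. Hence $\mathsf P_-(bf_1/P)=h_1/Q$, where $h=\tilde Qh_1$ agrees with $f=\tilde Pf_1$ at the $q_a$. In the same way $\mathsf P_-(b^{-1}h_1/Q)=f_2/P$, where $\tilde Pf_2$ agrees with $h$ at the $p_a$. Thus $\mathsf P_-b^{-1}\mathsf P_-b$ acts on $V$ as $GF$.

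The operator
$$\mathsf P_-b^{-1}\mathsf P_+b\,\mathsf P_-=\mathsf P_--\mathsf P_-b^{-1}\mathsf P_-b\,\mathsf P_-$$
has range in $V$, since the only poles of $b^{-1}$ in the disc are the $p_a$. It acts on $V$ as $I-GF$. This proves (7.2) for distinct zeros.

The expectation is holomorphic in the zeros. By (4.2) and Lemma 7.1 it is bounded, uniformly in $L$, on compact sets where the zeros are distinct. Apply the maximum principle on products of discs and annuli whose boundary circles have distinct radii. This gives local uniform boundedness without the distinctness condition. Vitali's theorem completes the proof. $\square$

*Proof of Theorem 2.2.* STEP 1. *A variance bound.* Put $\mathcal G(w)=\sum_j\epsilon_j/(w-z_j)$. Take $k=1$ in Proposition 7.2, and differentiate the expectation in $p_1$ and $\tilde p_1$ at $p_1=q_1=w$, $\tilde p_1=\tilde q_1=1/\bar w$. Since $\sum\epsilon_j=0$, the result is
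$$\mathbb E[\mathcal G(w)\,\mathcal G(1/\bar w)]=-\bar w^2\,\mathbb E|\mathcal G(w)|^2 .$$
By Cauchy's estimates, $\mathbb E|\mathcal G(w)|^2$ is bounded on each circle $|w|=\rho<1$, uniformly in $L$. Parseval's identity then gives
$$\mathbb E\Big|\sum_j\epsilon_jz_j^{\pm n}\Big|^2\le c_\rho\,\rho^{-2n},\qquad n\ge1 .$$
Consequently, if $\psi$ is analytic on a closed annulus $\mathcal A$ containing the unit circle in its interior,
$$\mathbb E|\mathcal X(\psi)|\le c_{\mathcal A}\sup_{\mathcal A}|\psi|\qquad\text{for all }L.\tag{7.3}$$

STEP 2. *Approximation.* Let $\varphi^{(n)}$ be the $n$-th Fourier partial sum of $\varphi$, and put $\varphi_n=2n\arctan(\varphi^{(n)}/2n)$. Then $\varphi_n\to\varphi$ uniformly on some annulus $\mathcal A$. The function
$$e^{i\varphi_n}=\Big(\frac{2n+i\varphi^{(n)}}{2n-i\varphi^{(n)}}\Big)^n$$
is rational, has winding number zero, and is finite and nonzero at infinity. After inserting common factors, it is a constant multiple of a function (7.1). The constant affects neither side of (7.2).

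For unimodular $b$, the operator in (7.2) is $H(b)^*H(b)$, acting on the negative frequencies. So (2.3) holds for each $\varphi_n$. As $n\to\infty$, the expectations converge uniformly in $L$ by (7.3). The Hankel matrices converge in Hilbert–Schmidt norm, so the determinants converge as well. This proves (2.3). Applying it to $t\varphi$ and using Lévy's continuity theorem gives convergence in distribution.

STEP 3. *Cumulants.* Let $T_t=H(e^{it\varphi})^*H(e^{it\varphi})$. In trace norm, $T_t=t^2H(\varphi)^*H(\varphi)+O(t^3)$. We use the operator form of the constant in the strong Szegő theorem [17]:
$$\det(I-T_t)=\exp\Big(-t^2\sum_{k\ge1}k|\hat\varphi_k|^2\Big).$$
Comparing the trace expansions of $\log\det(I-\mu T_t)$ and $\mu\log\det(I-T_t)$ gives
$$\log\det(I-\mu T_t)=-\mu t^2\sum_{k\ge1}k|\hat\varphi_k|^2+\frac{\mu(1-\mu)}2\,t^4\operatorname{tr}\big[(H(\varphi)^*H(\varphi))^2\big]+O(t^5).$$
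This yields the stated cumulants. The fourth is positive unless $H(\varphi)=0$, that is, unless $\varphi$ is constant. $\square$

## 8. Concluding remarks

Theorems 2.1 and 2.2 show that at $\beta=8$ the half-filled gas is neither a crystal nor a Gaussian fluid. Both anomalous constants have the same origin. Each lattice site is a pair of fused charges, and this produces the factor $\sqrt2$ in (4.3) and the rotation $U$ in Section 7. In the language of [2], the lattice selects the member of the marginal family given by this rotation.

We have proved nothing here for $\beta\ne8$. In particular, this paper does not establish the predicted Gaussian behaviour for all $\beta<8$, or long range order for all $\beta>8$. The invariance (1.2) is exact only for special powers of the Vandermonde determinant, and other methods will be needed on the two sides of the transition.

Theorem 1.1 holds for arbitrary positions of the sites. It therefore applies also to open chains and to inhomogeneous lattices. It would be interesting to know how the angle $\pi/\sqrt2$ changes when the spacing of the sites is modulated periodically.
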